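\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ftop}{\mathcal{F}^{top}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[A Short Proof of Mirror Symmetry]{A Short Proof of Mirror Symmetry for Toric Calabi-Yau Three-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

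\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bai and Fang that the matrix factorization category of a toric Calabi-Yau $3$-orbifold is the topological Fukaya category of its mirror curve. From a generic direction in the toric diagram we construct a four-valent skeleton of the curve and a matrix factorization for each of its edges, and we compare morphisms directly. No theorem on gluing Fukaya categories along circles is needed.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry \cite{Kon95} predicts that Fukaya categories can be described by algebraic geometry. For an exact symplectic manifold, Kontsevich \cite{Kon09} suggested computing the Fukaya category as a colimit over a skeleton. A skeleton of a punctured surface is a ribbon graph, and in this case Dyckerhoff and Kapranov \cite{DK} made the suggestion into a definition, the topological Fukaya category. It has one generator for each edge of the graph and one relation for each vertex.

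The surfaces of interest here are the mirror curves of toric Calabi-Yau $3$-orbifolds \cite{FLZ}. Their B-models are categories of matrix factorizations. With the wrapped Fukaya category as A-model, mirror symmetry was established for punctured spheres in \cite{AAEKO} and for mirrors of smooth toric Calabi-Yau $3$-folds by Lee \cite{Lee}. With topological A-models, Nadler \cite{Nad} treated pairs of pants, Pascaleff and Sibilla \cite{PS19} treated the smooth case, and Bai and Fang \cite{BF} treated all orbifolds. Punctured surfaces also have mirrors of other kinds, built from dimer models \cite{Boc} or from nodal stacky curves \cite{LP,GS}.

The proofs in \cite{Lee,PS19,BF} cut the curve along circles, into one piece for each affine chart, and show that the Fukaya category is a \emph{limit} of the categories of the pieces. See \cite{PS21,Pas} for more on this method. Since the topological Fukaya category is defined as a colimit, this is the hard step. In \cite{PS19,BF} it requires exceptional restriction functors, a gluing theorem for closed covers of ribbon graphs, and an induction in which the skeleton keeps changing. The purpose of this note is to avoid that step.

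\subsection{Main result}

Let $\Sigma$ be the fan over a lattice triangulation of a convex lattice polygon $\Delta$. The triangulation need not be unimodular or regular. Write $\cX_\Sigma$ for the toric orbifold, $W_\Sigma$ for the monomial given by the height function, and $\cC_\Sigma$ for the mirror curve. The decoration $\infty$ means Ind completion.

\begin{thm}[\cite{BF}]\label{main}
The $\Z/2$-dg categories $\MF^\infty(\cX_\Sigma,W_\Sigma)$ and $\Ftop_\infty(\cC_\Sigma)$ are equivalent.
\end{thm}

Invariance under crepant transformations follows, as in \cite{BF}.

\begin{cor}
Up to equivalence, $\MF^\infty(\cX_\Sigma,W_\Sigma)$ depends only on $\Delta$.
\end{cor}
\begin{proof}
The polygon determines the topological type of $\cC_\Sigma$.
\end{proof}

\subsection{Proof strategy}

We choose a generic direction in the plane of $\Delta$ and call it ``up''. It gives a real weight to every monomial. On the chart of each triangle we consider rank one factorizations whose gradings lie in a certain window. Such an object is determined by its restriction to the lower sides of the triangle, and also by its restriction to the upper sides. Likewise a morphism of nonnegative weight is determined from below, and one of nonpositive weight from above. So objects and morphisms propagate across $\Delta$, and all morphisms can be read off on the boundary of $\Delta$.

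This produces finitely many objects. They label the edges of a four-valent ribbon graph $\Gamma$, and the morphisms between them are the paths around the punctures of $\Gamma$. They satisfy the relation at each vertex, so the definition of the Fukaya category as a colimit gives a functor, and this functor matches bases of morphisms.

Apart from general category theory we quote four things: the construction of $\Ftop$ with its independence of the skeleton, the description of matrix factorizations on an affine chart by modules, Zariski descent for $\MF^\infty$, and the topological type of $\cC_\Sigma$. All four are also used in \cite{BF}. We use no result of \cite{PS19} or \cite{BF}. We also do without the dimensional reduction and the descent for closed covers of coherent sheaves on which the affine case of \cite{BF} rests.

\subsection{Overview}

Section 2 sets up the two models and proves a criterion for recognizing a topological Fukaya category. Section 3 contains the computations on one chart. Section 4 builds the skeleton and checks the criterion.

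\subsection{Acknowledgements}

Several ideas are borrowed. Matching arcs with rank one factorizations, and morphisms with paths around punctures, is the method of \cite{AAEKO,Boc}; these are the closest precedents for our argument. Lemma \ref{paths} is known \cite{Boc,HKK} and is reproved here. Our skeleton imitates the strip decompositions of flat surfaces in \cite{HKK}; see also \cite{Boc2}. Windows come from \cite{HHP,Seg,HL,BFK}, and Zhou \cite{Zho} has related them to skeleta. Proposition \ref{window} is an elementary instance of the window principle. Exact squares are the $4$-angles of \cite{GKO}, the modules $A,B$ of Section 3 are of the type studied in \cite{BIKR}, and Lemma \ref{order} is a case of an observation in \cite{GY}.

\section{Preliminaries}

The ground field is $k=\mathbb C$.

\subsection{Categorical language}

We work with $\Z/2$-dg categories up to Morita equivalence, as in \cite{DK}. Limits and colimits are homotopy limits and colimits. We write $\hom$ for a mapping complex and $\Hom^*$ for its cohomology. A set of compact objects \emph{generates} a cocomplete category if its right orthogonal is zero. A continuous functor is an equivalence if it takes a set of compact generators to a set of compact generators and is bijective on $\Hom^*$ between them.

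\begin{defi}
A \emph{square} is a cycle of even morphisms in the homotopy category
\[
X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}X_3\xrightarrow{f_3}X_0 .
\]
Choose exact triangles
\[
X_0\xrightarrow{f_0}X_1\xrightarrow{i}Q\xrightarrow{j}X_0[1],\qquad
Q'\xrightarrow{j'}X_2\xrightarrow{f_2}X_3\xrightarrow{i'}Q'[1].
\]
A \emph{splicing} is an isomorphism $\psi:Q\to Q'$ with $f_1=j'\psi i$ and $f_3=(j\psi^{-1})[1]\circ i'$. The square is \emph{exact} if it has a splicing; this does not depend on the chosen triangles. It is \emph{degenerate} if two opposite maps are invertible and the other two are zero.
\end{defi}

\begin{lemma}\label{degenerate}
A degenerate square with no odd morphisms between its objects has exactly one splicing.
\end{lemma}
\begin{proof}
If $f_0,f_2$ are invertible then $Q=Q'=0$. Otherwise $Q=X_1\oplus X_0[1]$ and $Q'=X_2\oplus X_3[1]$. By parity $\psi$ is diagonal, and the two conditions say that its entries are $f_1$ and $f_3^{-1}[1]$.
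\end{proof}

\subsection{Toric Calabi-Yau $3$-orbifolds}

Let $N=\Z^3$, with dual lattice $M$. Place $\Delta$ at height one, and let $u_1,\dots,u_n\in N$ be the vertices of the triangulation. We identify a cone $\nu\in\Sigma$ with a subset of $\{1,\dots,n\}$, and call the cones of dimension $3$ and $2$ \emph{triangles} and \emph{sides}. Embed $M$ in $\Z^n$ by $m\mapsto(\langle m,u_i\rangle)_i$, and let $G$ be the diagonalizable group with character group $\Z^n/M$. The orbifold $\cX=\cX_\Sigma$ of \cite{BCS} is covered by the charts
\[
\cX_\nu=[\Spec S_\nu/G],\qquad S_\nu=k[z_1,\dots,z_n][z_i^{-1}:i\notin\nu].
\]
We have $\cX_\nu\cap\cX_{\nu'}=\cX_{\nu\cap\nu'}$ and $W=W_\Sigma=z_1\cdots z_n$. Put $G_\nu^\vee=\operatorname{coker}(M\to\Z^\nu)$. Its order is twice the area of $\nu$ for a triangle, and the lattice length of $\nu$ for a side. Set
\[
V=\sum_{\sigma\text{ a triangle}}|G_\sigma^\vee|=2\operatorname{Area}(\Delta).
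\]

Fix $\xi\in N$ of height zero and parallel to no side, and draw $\Delta$ with $\xi$ pointing up. Every side then has a left and a right endpoint. Let $\partial^-\sigma$ and $\partial^+\sigma$ be the sets of lower and upper sides of a triangle $\sigma$. In the same way, the sides on the boundary of $\Delta$ form the \emph{bottom} $\partial^-\Delta$ and the \emph{top} $\partial^+\Delta$.

\begin{lemma}\label{order}
The triangles can be totally ordered so that, at each interior side, the triangle below is earlier than the triangle above.
\end{lemma}
\begin{proof}
Otherwise the dual graph contains a simple closed curve that crosses sides only upward. It separates the left endpoints of the crossed sides from their right endpoints. By symmetry, assume the left endpoints are inside. A leftmost vertex inside the curve is interior to $\Delta$, so it is the right endpoint of some side. That side is crossed, a contradiction.
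\end{proof}

We fix such an order.

\subsection{Category of matrix factorizations}

We write $\hom_\nu$ for mapping complexes in $\MF^\infty(\cX_\nu,W)$. A set of sides as a subscript means the direct sum over that set.

On a chart, matrix factorizations form the singularity category of $G$-equivariant $S_\nu/W$-modules \cite{Orl,PV}. Thus the finitely generated modules are compact generators, short exact sequences give exact triangles, and free modules are zero. If $f$ divides $W$ and $Y$ is a finitely generated module, then $\Hom^*_\nu(S_\nu/f,Y)$ is the invariant part of the cohomology of the $2$-periodic complex
\begin{equation}\label{tate}
\cdots\to Y\xrightarrow{\,f\,}Y\xrightarrow{W/f}Y\to\cdots .
\end{equation}
The even classes, in $\ker f/\operatorname{im}(W/f)$, are represented by maps of modules.

The categories $\MF^\infty$ satisfy Zariski descent \cite[Proposition A.3.1]{Pre}. They vanish on $\cX_\nu$ when $\dim\nu\le1$, because $W$ has no critical points there. So $\MF^\infty(\cX,W)$ is the equalizer of the two restriction functors
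\[
\prod_{\sigma}\MF^\infty(\cX_\sigma,W)\rightrightarrows\prod_{\tau\text{ interior}}\MF^\infty(\cX_\tau,W).
\]
An object is therefore given by objects on the triangles and isomorphisms on the interior sides, with no cocycle condition. There is a fiber sequence
\begin{equation}\label{cech}
\hom_\cX(X,Y)\to\bigoplus_\sigma\hom_\sigma(X,Y)\xrightarrow{\,d\,}\bigoplus_{\tau\text{ interior}}\hom_\tau(X,Y).
\end{equation}
In particular, an object that is compact on each triangle is compact. Also, classes in the groups $\Hom^*_\sigma(X,Y)$ that agree on the sides come from a global class.

We will need a grading that records the direction $\xi$. Put
\[
P=(\Z^n\oplus\R)\big/\big\{\big((\langle m,u_i\rangle)_i,\,-\langle m,\xi\rangle\big):m\in M\big\},
\]
and give $z_i$ the degree $\delta_i\in P$ of the $i$-th basis vector. Then $\R\subset P$, $P/\R=\Z^n/M$, and $W$ has degree zero. Let $\nu$ be a side or a triangle. The vectors $\xi$ and $u_i$, $i\in\nu$, span $N_\R$, so the $\delta_i$ with $i\notin\nu$ are independent over $\Z$. Setting those $z_i$ equal to $1$ therefore identifies $P$-graded $S_\nu$-modules with $k[z_i:i\in\nu]$-modules graded by
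\[
P_\nu=P/\langle\delta_i:i\notin\nu\rangle=(\Z^\nu\oplus\R)/M .
\]
We write $X\tw p$ for $X$ with its degrees raised by $p$, and call it a \emph{twist} of $X$.

A $P$-graded module is in particular $G$-equivariant. For finitely generated graded modules, $\Hom_\nu^*(X,Y)$ is the direct sum over $s\in\R$ of the classes that raise degrees by $s$. We call $s$ the \emph{weight}. Weights add under composition and are preserved by restriction. Twisting by $s\in\R$ does not change the underlying equivariant module, so the identity map is an isomorphism $X\to X\tw s$ of weight $s$. We call it \emph{translation}.

\subsection{Mirror curve}\label{curve}

The mirror curve $\cC_\Sigma\subset(\mathbb C^*)^2$ is cut out by a nondegenerate Laurent polynomial with Newton polygon $\Delta$. It is connected, its genus is the number of interior lattice points of $\Delta$, and it has $|\partial\Delta\cap N|$ punctures \cite{Kho,FLZ}. By Pick's formula its Euler characteristic is $-V$. The surface obtained by gluing the mirror curves of the triangles along their punctures is also connected, with the same Euler characteristic and number of punctures. We use nothing else about $\cC_\Sigma$.

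\subsection{Topological Fukaya category}

By definition, $\Ftop$ of a punctured surface is $\Ftop(\Gamma)$ for a compact skeleton $\Gamma$; the choice of $\Gamma$ does not matter \cite{DK}. We only need skeleta of the following kind.

\begin{defi}
Let $\alpha,\beta$ be permutations of a finite set $E$. Form the quiver on $E$ with arrows $a_e:e\to\alpha e$ and $b_e:e\to\beta e$. It is a \emph{square quiver} if its arrows are partitioned into four-cycles in which the letters $a$ and $b$ alternate. Its \emph{straight paths} are the paths $1$, $a^r$ and $b^r$, for $r\geq1$.
\end{defi}

A square quiver defines a four-valent ribbon graph $\Gamma$. The half-edges are the arrows, the vertices are the four-cycles with their cyclic orders, and the edge $e\in E$ consists of $a_e$ and $b_e$. Write $h'$ for the half-edge following $h$ at its vertex. Passing to $h'$ and then to the other half of its edge sends $a_e\mapsto a_{\alpha e}$ and $b_e\mapsto b_{\beta e}$. So the punctures of the surface of $\Gamma$ are the cycles of $\alpha$ and the cycles of $\beta$. Its Euler characteristic is $-|E|/2$.

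We unwind the definition of \cite{DK} for this graph. It uses categories $\cE^r$, Morita equivalent to the $2$-periodic derived categories of the quivers $A_r$. The oriented chords of an $(r+1)$-gon are objects of $\cE^r$, and reversing a chord shifts the object. A functor out of $\cE^1$ is an object, $\cE^2$ carries the universal exact triangle, and $\cE^3$ is the pushout of two copies of $\cE^2$ along a diagonal. The category $\Ftop(\Gamma)$ is the colimit of the diagram with $\cE^1$ at each edge, $\cE^3$ at each vertex, and one functor for each half-edge.

Orient the arc dual to each edge from its $\alpha$-puncture to its $\beta$-puncture. Each half-edge $h$ then gives an object $L_h\in\cE^3$, and the colimit identifies $L_{a_e}$ and $L_{b_e}$, without a shift, with one object $L_e$. At a vertex the four objects are
\[
U_1,\quad U_3,\quad U_3/U_2,\quad (U_2/U_1)[1],
\]
where $U_1\subset U_2\subset U_3$ are the indecomposable projectives of $A_3$. By the cyclic symmetry of $\cE^3$, the list may start at any half-edge. The description of $\cE^3$ gives two facts.
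\begin{itemize}
\item[(F1)] The $L_h$ generate $\cE^3$. The space $\Hom^*(L_h,L_g)$ is an even line if $g\in\{h,h'\}$, and is zero otherwise. We let the arrow $h$ act by a nonzero map $L_h\to L_{h'}$.
\item[(F2)] Every exact square is isomorphic, up to rescaling its maps, to the image of the square of the $L_h$ under a functor out of $\cE^3$.
\end{itemize}

\begin{lemma}\label{paths}
The straight paths from $e$ to $e_0$ form a basis of $\Hom^*(L_e,L_{e_0})$.
\end{lemma}
\begin{proof}
Modules over a colimit form the limit of the module categories. So an object $Y$ of $\Ftop_\infty(\Gamma)$ consists of objects $Y_v\in\operatorname{Ind}\cE^3$, complexes $Y_e$, and an isomorphism $\hom(L_h,Y_v)\cong Y_e$ for each half-edge $h$ of $e$ at $v$. Here $Y_e=\hom(L_e,Y)$, and $\hom(X,Y)$ is the fiber of
\begin{equation}\label{sheafhom}
\prod_v\hom(X_v,Y_v)\to\prod_e\hom(X_e,Y_e).
\end{equation}

We construct an object $X$ and show that it is $L_{e_0}$. Let $X_e$ have as basis the straight paths from $e$ to $e_0$. For each straight path $\gamma\ne1$ to $e_0$, with first arrow $h$ and remainder $\bar\gamma$, put a summand $L_{h'}$ in $X_v$, where $v$ is the vertex of $h$. By (F1) this summand contributes a line at $h$ and a line at $h'$, which we identify with $k\gamma$ and $k\bar\gamma$. At the half-edge $a_e$, the lines of the first kind give the paths $a^r$ with $r\ge1$, and those of the second kind give the paths $b^r$ with $r\geq0$. Together they give $X_e$. The same holds at $b_e$, so $X$ is an object.

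For this $X$, the source of \eqref{sheafhom} has a factor for each $\gamma\neq1$, namely the value of $Y$ at the start of $\bar\gamma$. The target has a factor for each $\gamma$, the value of $Y$ at the start of $\gamma$. Let $x_r$ and $y_r$ be the coordinates of the source at $\gamma=a^{r+1}$ and $\gamma=b^{r+1}$. On cohomology the components of \eqref{sheafhom} are, up to sign,
\[
x_0-y_0,\qquad x_r-a^*x_{r-1},\qquad y_r-b^*y_{r-1}\qquad(r\ge1).
\]
Solving recursively, we see that the map is onto and that $x_0$ identifies its kernel with $H^*Y_{e_0}$. By the Yoneda lemma, the map $L_{e_0}\to X$ given by $1\in X_{e_0}$ is an isomorphism. By construction it takes the composite along $\gamma$ to the basis vector $\gamma$.
\end{proof}

\begin{prop}\label{criterion}
Let $\Gamma$ come from a square quiver, and let $\cD$ be a cocomplete $\Z/2$-dg category. Suppose we are given compact objects $F_e\in\cD$, $e\in E$, and an even morphism for each arrow, such that
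\begin{enumerate}
\item each four-cycle, read from some starting point, is an exact square;
\item the straight paths form bases of the spaces $\Hom^*(F_e,F_{e'})$;
\item the $F_e$ generate $\cD$.
\end{enumerate}
Then $\Ftop_\infty(\Gamma)\cong\cD$.
\end{prop}
\begin{proof}
By (1) and (F2) we get a functor out of $\cE^3$ at each vertex, and isomorphisms of the images of $L_{a_e}$ and $L_{b_e}$ with $F_e$. The diagram defining $\Ftop(\Gamma)$ has no composable arrows, so no further compatibility is required to get a functor out of its colimit. This functor sends $L_e$ to $F_e$ and each arrow to a nonzero multiple of the given morphism. By Lemma \ref{paths}, (2) and (3), its continuous extension is an equivalence.
\end{proof}

\section{Affine Case}

Fix a triangle $\sigma$ and number its vertices $1,2,3$ from left to right. Let $\tau_i$ be the side opposite to $i$, so that $\cX_{\tau_i}=\{z_i\neq0\}\subset\cX_\sigma$. Write
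\[
\xi=w_1u_1+w_2u_2+w_3u_3 .
\]
The $w_i$ are nonzero rational numbers with sum zero, and $\tau_i$ is a lower side exactly when $w_i>0$. Both $w_1$ and $w_3$ have the sign opposite to that of $w_2$.

Fix a real number $c_\sigma$, and define $\mu:P_\sigma\to\R$ by
\[
\mu(d_1,d_2,d_3,t)=w_1d_1+w_2d_2+w_3d_3+t-c_\sigma .
\]
Together with the projection to $G_\sigma^\vee$, this gives a bijection $P_\sigma\cong G_\sigma^\vee\times\R$. Adding $\delta_i$ changes $\mu$ by $w_i\ne0$. Hence $P_{\tau_i}=P_\sigma/\Z\delta_i$ is a disjoint union of circles, indexed by $G_{\tau_i}^\vee$ and oriented by the action of $\R$.

Put $R=k[z_1,z_2,z_3]$ and
\[
A=R/z_1,\qquad B=R/z_1z_2 .
\]
On any side $\tau$, put $K=S_\tau/z_i$, where $i$ is the left endpoint of $\tau$. This does not refer to a triangle containing $\tau$. The object $A$ restricts to $K$ on $\tau_2$ and $\tau_3$, and to zero on $\tau_1$. The object $B$ restricts to $K$ on $\tau_1$ and $\tau_2$, and to zero on $\tau_3$.

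\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item The twists of $A$ and $B$ generate $\MF^\infty(\cX_\sigma,W)$. The twists of $K$ generate $\MF^\infty(\cX_\tau,W)$.
\item The space $\Hom^*_\tau(K\tw p,K\tw q)$ is even. Its part of weight $s$ is spanned by an isomorphism if $q=p+s$ in $P_\tau$, and is zero otherwise.
\item Before taking invariants, $\Hom^*_\sigma(X,Y)$ is even with the following basis, where $r\geq1$:
\[
\begin{array}{c|c|c|c|c}
(X,Y)&(A,A)&(B,B)&(B,A)&(A,B)\\\hline
\text{basis}&1,\ z_2^r,\ z_3^r&1,\ z_2^r,\ z_1^r&1,\ z_2^r&z_2^r
\end{array}
\]
Restriction to $\tau_i$ inverts $z_i$. For $r\in\Z$, the monomial $z_i^r$ is invariant as a map $X\tw p\to Y\tw q$ exactly when $q-p+r\delta_i\in\R$, and then its weight is $\mu(q)-\mu(p)+rw_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finitely generated $S_\nu/W$-module has a finite filtration whose quotients are modules over the regular rings $S_\nu/z_i$, $i\in\nu$. Taking finite equivariant projective resolutions over these rings shows that the twists of the $S_\nu/z_i$ generate. Now use the sequences $0\to S_\nu/g\to S_\nu/fg\to S_\nu/f\to0$. They produce $R/z_2$ from $A$ and $B$, then $R/z_3$ from $B$, and the other generator on a side from $K$. This proves (1). Parts (2) and (3) are read off from \eqref{tate}. For example, for $(A,B)$ the even part is $z_2B/z_2z_3B=z_2k[z_2]$ and the odd part is $z_1B/z_1B=0$. In all other cases $f$ acts by zero and $W/f$ acts injectively.
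\end{proof}

\begin{defi}
A \emph{segment} of $\sigma$ is a graded module
\begin{align*}
&A\tw p\quad\text{with $\mu(p)$ strictly between $0$ and $-w_3$, or}\\
&B\tw p\quad\text{with $\mu(p)$ strictly between $w_1$ and $0$.}
\end{align*}
Put $Z_\sigma^\pm=\coprod_{\tau\in\partial^\pm\sigma}P_\tau$. A segment $\lambda$ is nonzero on exactly one lower side and one upper side. There it restricts to $K\tw{\lambda^-}$ and $K\tw{\lambda^+}$, where the \emph{ends} $\lambda^\pm\in Z^\pm_\sigma$ are the images of $p$.
\end{defi}

The two ranges of $\mu$ are adjacent. Their lengths are $|w_3|$ and $|w_1|$, with sum $|w_2|$. So, up to endpoints, the first is a fundamental domain for $\delta_3$, the second for $\delta_1$, and their union for $\delta_2$. It follows that each of the maps $\lambda\mapsto\lambda^\pm$ is injective and misses only finitely many points. We call the missed points of $Z_\sigma^-$ and $Z_\sigma^+$ the lower and upper \emph{breaks}. They are
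\begin{equation}\label{breaks}
p+\delta_1\in P_{\tau_2},\qquad p\in P_{\tau_1},\qquad p\in P_{\tau_2},\qquad p\in P_{\tau_3},
\end{equation}
where $p$ runs over the $|G_\sigma^\vee|$ solutions of $\mu(p)=0$. There are $2|G_\sigma^\vee|$ breaks of each kind, and every circle contains a break.

\begin{prop}\label{window}
For segments $\lambda,\lambda'$, the restriction $\Hom^*_\sigma(\lambda,\lambda')\to\Hom^*_{\partial^-\sigma}(\lambda,\lambda')$ is bijective in weights $s\ge0$. The restriction to $\partial^+\sigma$ is bijective in weights $s\le0$.
\end{prop}
\begin{proof}
Assume $w_2>0$, so that $\partial^-\sigma=\{\tau_2\}$; in the other case all signs are reversed. Let $\theta$ be the value of $\mu$ at $\lambda'$ minus its value at $\lambda$. In the four columns of Lemma \ref{local}(3) we have, respectively,
\[
|\theta|<-w_3<w_2,\qquad|\theta|<-w_1<w_2,\qquad 0<\theta<w_2,\qquad -w_2<\theta<0 .
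\]
The kernel and cokernel of restriction to $\tau_2$ involve only negative powers of $z_2$, positive powers of $z_3$ for $(A,A)$ or of $z_1$ for $(B,B)$, and $1$ for $(A,B)$. These have negative weight. The kernel and cokernel of restriction to $\{\tau_1,\tau_3\}$ involve only positive powers of $z_2$, negative powers of $z_3$ for $(A,A)$ or of $z_1$ for $(B,B)$, and $1$ for $(B,A)$. These have positive weight.
\end{proof}

The segments next to the breaks are related as follows.

\begin{prop}\label{localsquare}
Let $\epsilon>0$ be small, and let $\eta=\pm\epsilon$ have the sign of $w_2$. For each $p$ with $\mu(p)=0$ there is an exact square of segments
\[
A\tw{p-\delta_3-\eta}\xrightarrow{z_2}B\tw{p+\delta_1+\eta}\xrightarrow{z_1}B\tw{p-\eta}\xrightarrow{1}A\tw{p+\eta}\xrightarrow{\pm z_3}A\tw{p-\delta_3-\eta}.
\]
Its maps $\lambda\to\lambda'$ are alternately of two kinds.
\begin{itemize}
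\item A \emph{positive} map has weight $2\epsilon$, is invertible on $\partial^-\sigma$, and is zero on $\partial^+\sigma$. The lower ends of $\lambda,\lambda'$ are $x-\epsilon,\ x+\epsilon$ for a lower break $x$.
\item A \emph{negative} map has weight $-2\epsilon$, is invertible on $\partial^+\sigma$, and is zero on $\partial^-\sigma$. The upper ends of $\lambda,\lambda'$ are $x+\epsilon,\ x-\epsilon$ for an upper break $x$.
\end{itemize}
Each break of $\sigma$ belongs to exactly one map of one of these \emph{local squares}.
\end{prop}
\begin{proof}
The first three maps form an exact sequence $0\to A\to B\to B\to A\to0$, spliced from two short exact sequences along $R/z_2$. So they extend to an exact square whose last map is, up to sign, the class of this extension. The resolution $\cdots\to R/W\xrightarrow{z_2z_3}R/W\xrightarrow{z_1}R/W$ of $A$ maps to the complex $A\to B\to B$ by $z_3,1,1$. Hence the class is $z_3$.

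Since $\delta_1+\delta_2+\delta_3=0$ in $P_\sigma$, the weights are $2\eta,-2\eta,2\eta,-2\eta$. By Lemma \ref{local}(3), the first and third maps are invertible on $\tau_2$ and zero on $\tau_1,\tau_3$, and the reverse holds for the other two. (A map between zero objects counts as both.) The breaks belonging to the four maps are those of \eqref{breaks}, in that order.
\end{proof}

\begin{lemma}\label{induced}
Let $Y\in\MF^\infty(\cX_\sigma,W)$, and suppose that $\Hom^*_\sigma(-,Y)$ inverts the positive maps of all local squares. Then $\hom_\sigma(X,Y)\to\hom_{\partial^-\sigma}(X,Y)$ is a quasi-isomorphism for every $X$.
\end{lemma}
\begin{proof}
It suffices to treat twists of $X=A$ and $X=B$, since these generate. Let $\tau_i$ be the lower side on which $X$ is nonzero. Restriction to $\tau_i$ localizes the module $\bigoplus_{\chi\in G^\vee_\sigma}\Hom^*_\sigma(X\otimes\chi,Y)$ at $z_i$. This follows from \eqref{tate} when $Y$ is a finitely generated module, and in general by taking colimits. But $z_i$ is, up to sign, a positive map if $i\ne2$, and a composite of two positive maps if $i=2$. So it already acts invertibly.
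\end{proof}

\section{General Case}

From now on, choose the numbers $c_\sigma$ pairwise distinct modulo $\Q$.

\subsection{Construction of the skeleton}

Put $Z^\pm=\coprod_{\tau\in\partial^\pm\Delta}P_\tau$. Together $Z^-$ and $Z^+$ consist of $|\partial\Delta\cap N|$ circles.

\begin{defi}
A \emph{leaf} is a sequence of segments $\ell=(\lambda_1,\dots,\lambda_r)$ such that $\lambda_j^+=\lambda_{j+1}^-$ for $j<r$, $\ell^-:=\lambda_1^-$ lies in $Z^-$, and $\ell^+:=\lambda_r^+$ lies in $Z^+$.
\end{defi}

A segment is determined by either end. So from a point of any $P_\tau$ we can follow segments upward in a unique way, through later and later triangles, until we reach the top or a lower break. In the same way we can go downward until we reach the bottom or an upper break. The real coordinate $t$ is well defined modulo $\Q$ on each $P_\nu$. It is constant along such a path, and it equals $c_\sigma$ at the breaks of $\sigma$. Therefore:
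\begin{itemize}
\item[($*$)] the downward path from a lower break reaches the bottom, and the upward path from an upper break reaches the top.
\end{itemize}
Call the points of $Z^\pm$ reached in this way \emph{cuts}. The cuts of $Z^-$ correspond bijectively to the $2V$ lower breaks, and those of $Z^+$ to the $2V$ upper breaks. Every circle of $Z^\pm$ contains a cut, and $\ell\mapsto\ell^\pm$ is a bijection from the leaves to the complement of the cuts in $Z^\pm$.

Twisting all segments of a leaf by a small $s\in\R$ gives a leaf with ends $\ell^\pm+s$. So the leaves form $2V$ open intervals, and these are the same whether we view them in $Z^-$ or in $Z^+$. Let $E$ be the set of these intervals. Define
\[
\alpha e=\text{the interval following $e$ in $Z^-$},\qquad
\beta e=\text{the interval preceding $e$ in $Z^+$}.
\]
Each arrow $a_e$ or $b_e$ crosses one cut. Thus the arrows correspond bijectively to the breaks.

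\begin{prop}\label{skeleton}
This is a square quiver, with one four-cycle for each local square. Its ribbon graph $\Gamma$ is a skeleton of $\cC_\Sigma$.
\end{prop}
\begin{proof}
Both ends of each segment in a local square are at distance $\epsilon$ from breaks. By ($*$), for small $\epsilon$ the four segments extend to leaves $\ell_0,\dots,\ell_3$. Suppose the $j$-th map is positive, with break $x$. Then $\ell_j$ and $\ell_{j+1}$ follow the downward path from $x$, twisted by $-\epsilon$ and $+\epsilon$. So the arrow of $x$ leads from the interval of $\ell_j$ to that of $\ell_{j+1}$. The same holds for negative maps, going upward. By Proposition \ref{localsquare}, the resulting alternating four-cycles partition the arrows.

The surface of $\Gamma$ has Euler characteristic $-V$, and one puncture for each circle of $Z^-\sqcup Z^+$. By Section \ref{curve} and the classification of surfaces, it remains to show that $\Gamma$ is connected.

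Consider a circle in some $P_\tau$. All but finitely many of its points lie on leaves. Each remaining point lies on one of the paths in ($*$), so the leaves just before and after it belong to intervals joined by an arrow. Hence all leaves through this circle belong to one component of $\Gamma$. In a triangle $\sigma$, the segments of class $\chi\in G_\sigma^\vee$ join the three circles indexed by the images of $\chi$ in $G_\sigma^\vee/\Z\delta_i$, $i=1,2,3$. So $\chi$ determines a component, and adding any $\delta_i$ to $\chi$ does not change it. The $\delta_i$ generate $G^\vee_\sigma$, so all leaves through $\sigma$ belong to one component. Adjacent triangles share leaves, so $\Gamma$ is connected.
\end{proof}

\begin{example}
For $\cX=\mathbb A^3$ with $w_2>0$ there are two intervals, formed by twists of $A$ and of $B$. The permutation $\alpha$ exchanges them and $\beta$ fixes them. The graph $\Gamma$ is the figure eight in the pair of pants.
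\end{example}

\begin{rem}
The following picture motivates the construction but is not used. The vector $\xi$ is a monomial function on the mirror curve. The leaves imitate the level curves of its argument, and the local squares correspond to its critical points.
\end{rem}

\subsection{Descent description}

A leaf $\ell$ defines a compact object $F_\ell\in\MF^\infty(\cX,W)$. Put its segments on the triangles it passes through, and zero on the others. On an interior side crossed by $\ell$ both restrictions are $K\tw{\lambda_j^+}$, and we glue by the identity. On all other sides the restrictions vanish. As $\ell$ moves within its interval, the objects $F_\ell$ are identified by translation.

All our computations use one map. For objects $X,Y$ let
\[
T:\bigoplus_\sigma\hom_\sigma(X,Y)\longrightarrow\bigoplus_\sigma\hom_{\partial^-\sigma}(X,Y)
\]
have as its component at a side $\tau$ the restriction from the triangle above $\tau$, minus the restriction from the triangle below $\tau$ if there is one. Its components at interior sides form the map $d$ of \eqref{cech}, and the others form the restriction to the bottom. So $T$ has the same fiber as $\hom_\cX(X,Y)\to\hom_{\partial^-\Delta}(X,Y)$. By Lemma \ref{order}, $T$ is a \emph{triangular} matrix, with the restrictions $\hom_\sigma\to\hom_{\partial^-\sigma}$ on the diagonal.

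\begin{prop}\label{homs}
For leaves $\ell,\ell'$, the space $\Hom^*_\cX(F_\ell,F_{\ell'})$ is even. It embeds in $\bigoplus_\sigma\Hom^*_\sigma(F_\ell,F_{\ell'})$ as a subspace graded by weight. Restriction to the bottom is bijective in weights $s\ge0$, and restriction to the top is bijective in weights $s\le0$.
\end{prop}
\begin{proof}
The cohomology groups on all triangles and sides are even, and $T$ preserves weights. In a weight $s\ge0$ the diagonal entries of $T$ are bijective on cohomology by Proposition \ref{window}, so $T$ is too. Hence in this weight $d$ is onto, and its kernel restricts isomorphically to the bottom. For $s\le0$ use upper sides in place of lower sides. So $d$ is onto in every weight, and \eqref{cech} identifies $\Hom^*_\cX(F_\ell,F_{\ell'})$ with its kernel.
\end{proof}

\begin{prop}\label{squares}
A local square in $\sigma$ extends, with the same weights, to an exact square
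\[
F_{\ell_0}\xrightarrow{f_0} F_{\ell_1}\xrightarrow{f_1} F_{\ell_2}\xrightarrow{f_2} F_{\ell_3}\xrightarrow{f_3} F_{\ell_0}
\]
on the leaves through its segments. The positive maps are invertible on the bottom and on all triangles earlier than $\sigma$. The negative maps are invertible on the top and on all later triangles.
\end{prop}
\begin{proof}
Let $f_j$ be positive. Before $\sigma$, the leaf $\ell_{j+1}$ is the twist of $\ell_j$ by $2\epsilon$. By Lemma \ref{local}(2), on $\partial^-\sigma$ the map $f_j$ is a nonzero multiple of translation. Extend it by the same multiple of translation on earlier triangles, and by zero on later ones. These maps agree on all sides, because $f_j$ vanishes on $\partial^+\sigma$ and the leaves cross no side between an earlier and a later triangle. They therefore come from a global map. Extend the negative maps symmetrically.

Choose the two exact triangles on $f_0$ and $f_2$ globally. On $\sigma$ the square has a splicing by Proposition \ref{localsquare}. On every other triangle, and on every side, it is degenerate, so it has a unique splicing by Lemma \ref{degenerate}. Hence the splicings on the triangles agree on the sides, and come from a global map $\psi$. This map is invertible because it is so on each chart. The two equations required of a splicing hold on each chart, so they hold globally by the embedding in Proposition \ref{homs}.
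\end{proof}

\begin{prop}\label{generation}
The objects $F_\ell$ generate $\MF^\infty(\cX,W)$.
\end{prop}
\begin{proof}
Suppose that $\Hom_\cX^*(F_\ell,Y)=0$ for all leaves $\ell$. We show by descending induction on $\sigma$ that $\hom_\sigma(-,Y)\to\hom_{\partial^-\sigma}(-,Y)$ is a quasi-isomorphism.

Let $Q$ be the cone of a positive map at $\sigma$, extended as in Proposition \ref{squares}. Then $\Hom^*_\cX(Q,Y)=0$ and $Q$ vanishes on the bottom. So $T$ is a quasi-isomorphism for the pair $(Q,Y)$. Its diagonal entries at later triangles are quasi-isomorphisms by induction, and so are those at earlier triangles, where $Q$ vanishes. Hence so is the entry at $\sigma$. As $Q$ vanishes on $\partial^-\sigma$, we get $\Hom^*_\sigma(Q,Y)=0$. Lemma \ref{induced} completes the induction step.

Thus $T$ is a quasi-isomorphism for $(X,Y)$ with $X$ arbitrary, which means that
\[
\Hom^*_\cX(X,Y)\cong\Hom^*_{\partial^-\Delta}(X,Y).
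\]
Leaves start on every circle of $Z^-$. So taking $X=F_\ell$ and using Lemma \ref{local}(1) shows that $Y$ vanishes on the bottom. Taking $X=Y$ then shows that $Y=0$.
\end{proof}

\subsection{Proof of the main theorem}

Choose a leaf $\ell_e$ in each interval $e\in E$, and put $F_e=F_{\ell_e}$. To each arrow assign the corresponding map of Proposition \ref{squares}, composed with translations inside its source and target intervals. Conditions (1) and (3) of Proposition \ref{criterion} hold by Propositions \ref{squares} and \ref{generation}. We check (2) one weight at a time.

Let $s\geq0$. By Proposition \ref{homs} and Lemma \ref{local}(2), the weight $s$ part of $\Hom^*_\cX(F_e,F_{e'})$ is a line if $\ell_{e'}^-=\ell_e^-+s$ in $Z^-$, and is zero otherwise. For $s=0$ this gives just the identity maps. The solutions with $s>0$ are the lengths of the paths in $Z^-$ that run from $\ell_e^-$ to $\ell_{e'}^-$ in the positive direction. There is one such path for each $r\ge1$ with $\alpha^re=e'$, namely the one that crosses $r$ cuts. The morphism $a^r:F_e\to F_{e'}$ has the length of this path as its weight. It is nonzero because it is invertible on the bottom. So the paths $a^r$ form a basis in positive weights. The same argument on $Z^+$ shows that the paths $b^r$ form a basis in negative weights.

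Propositions \ref{criterion} and \ref{skeleton} now give
\[
\MF^\infty(\cX_\Sigma,W_\Sigma)\cong\Ftop_\infty(\Gamma)\cong\Ftop_\infty(\cC_\Sigma),
\]
which proves Theorem \ref{main}. \qed

\begin{thebibliography}{AAEKO}

\bibitem[AAEKO]{AAEKO} M.~Abouzaid, D.~Auroux, A.~I.~Efimov, L.~Katzarkov and D.~Orlov, \emph{Homological mirror symmetry for punctured spheres}, J. Amer. Math. Soc. 26 (2013), 1051--1083.

\bibitem[BF]{BF} Q.~Bai and B.~Fang, \emph{Topological Fukaya category and mirror symmetry for toric Calabi-Yau three-orbifolds}, arXiv:2204.12483.

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem[Boc1]{Boc} R.~Bocklandt, \emph{Noncommutative mirror symmetry for punctured surfaces}, Trans. Amer. Math. Soc. 368 (2016), 429--469.

\bibitem[Boc2]{Boc2} R.~Bocklandt, \emph{Strebel differentials and stable matrix factorizations}, arXiv:1612.06800.

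\bibitem[BCS]{BCS} L.~A.~Borisov, L.~Chen and G.~G.~Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem[BIKR]{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008), 2443--2484.

\bibitem[DK]{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018), 1473--1524.

\bibitem[FLZ]{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi-Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020), 135--222.

\bibitem[GS]{GS} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022), 287--346.

\bibitem[GKO]{GKO} C.~Geiss, B.~Keller and S.~Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. 675 (2013), 101--120.

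\bibitem[GY]{GY} L.~J.~Guibas and F.~F.~Yao, \emph{On translating a set of rectangles}, Proc. 12th ACM Symposium on Theory of Computing (1980), 154--160.

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[HHP]{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem[Kho]{Kho} A.~G.~Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Kon95]{Kon95} M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

\bibitem[Kon09]{Kon09} M.~Kontsevich, \emph{Symplectic geometry of homological algebra}, lecture notes, 2009.

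\bibitem[Lee]{Lee} H.~Lee, \emph{Homological mirror symmetry for open Riemann surfaces from pair-of-pants decompositions}, arXiv:1608.04473.

\bibitem[LP]{LP} Y.~Lekili and A.~Polishchuk, \emph{Auslander orders over nodal stacky curves and partially wrapped Fukaya categories}, J. Topol. 11 (2018), 615--644.

\bibitem[Nad]{Nad} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem[Pas]{Pas} J.~Pascaleff, \emph{Examples of homological mirror symmetry via Zariski descent}, arXiv:2611.14310.

\bibitem[PS19]{PS19} J.~Pascaleff and N.~Sibilla, \emph{Topological Fukaya category and mirror symmetry for punctured surfaces}, Compos. Math. 155 (2019), 599--644.

\bibitem[PS21]{PS21} J.~Pascaleff and N.~Sibilla, \emph{Fukaya categories of higher-genus surfaces and pants decompositions}, arXiv:2103.03366.

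\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier 61 (2011), 2609--2642.

\bibitem[Pre]{Pre} A.~Preygel, \emph{Thom-Sebastiani \& duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Seg]{Seg} E.~Segal, \emph{Equivalences between GIT quotients of Landau-Ginzburg B-models}, Comm. Math. Phys. 304 (2011), 411--432.

\bibitem[Zho]{Zho} P.~Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons I: flip and flop}, arXiv:2011.03719.

\end{thebibliography}

\end{document}
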